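\documentclass[aps,prd,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\def\L{\mathcal{L}}
\def\A{\mathcal{A}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\bea{\begin{eqnarray}}
\def\eea{\end{eqnarray}}

\begin{document}
\title{Merging matter and geometry beyond the dust limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Lagrangian density $\sqrt{-g}\L_m^2/R$ gives exactly the equations of General Relativity for arbitrary matter --- pressure, electromagnetic fields and vacuum energy included --- once the divergence of a free vector density is added to $\L_m$. Newton's constant is then an integration constant, and there is still no solution without matter. Non-linear functions of the same divergence keep the scalar of the theory dynamical and make $\Lambda$CDM an exact solution. One of them needs no new constant, and another gives a stable de Sitter end state. With the usual fluid Lagrangian, changing the function of $R$ and $\L_m$ cannot replace the new term.
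\end{abstract}

\maketitle

{\it Introduction}.--- In General Relativity the Lagrangians of geometry and matter are added, so that space-time has a dynamics of its own even when it is empty. Ludwig, Minazzoli and Capozziello proposed instead the single term $\L_m^2/R$, which is meaningless without matter and satisfies Mach's principle in that sense \cite{lmc}. Their theory is now called Entangled Relativity \cite{arruga}. It contains a scalar of the pressuron type \cite{mh}, whose source is $T-\L_m$, where $T$ is the trace of the stress-energy tensor. This source vanishes for dust, and General Relativity is then recovered. Minazzoli, Wavasseur and Chehab later characterized the theory among $f(R,\L_m)$ models by requiring it to admit the solutions of General Relativity whenever $\L_m=T$ on shell \cite{mwc}.

However, the condition $\L_m=T$ is restrictive. It fails for electrostatic fields, and for a fluid with pressure if $\L_m$ is minus the energy density. Compact stars then carry a scalar charge, and binary pulsars emit dipolar waves \cite{arruga,chehab}. The condition has been argued to hold on average for gases of localized particles \cite{avelino}, but the on-shell Lagrangian of actual bodies has not been derived. Chauvineau recently added to Brown's fluid Lagrangian \cite{brown} a divergence built from the fluid potentials \cite{chauvineau}. He found that no member of this one-parameter family decouples the scalar of $\L_m^2/R$ for a general equation of state, although one does so for $R^2/\L_m$.

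A second difficulty concerns vacuum energy. It was invoked in \cite{lmc} to keep the action well defined between bodies, but it has $T=4\L_m$ and therefore sources the scalar. De Sitter solutions have been conjectured to arise from the trace anomaly \cite{desitter}. Still, $\Lambda$CDM is regarded as excluded, and cosmic acceleration as an open problem of the theory \cite{cosmo,mwc}.

Three-form gauge fields are a familiar tool for such questions. They can mimic a cosmological constant \cite{duff}, also when their Lagrangian is non-linear \cite{klinkhamer}, and they can give a mass to a scalar \cite{dvali}. As Lagrange multipliers they turn couplings into integration constants \cite{ht,kpsz}. The closest work to ours in this respect is that of Jirou\v{s}ek, Shimada, Vikman and Yamaguchi \cite{jsvy}, who obtain Newton's or Planck's constant in this way from additive actions with an independent scalar.

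In what follows we include such a field in $\L_m$ and leave the form $\L_m^2/R$ untouched. We find that this removes both difficulties. In particular, the relation $\L_m=T$ becomes a consequence of the field equations for every kind of matter.\\

{\it On a total derivative in the numerator}.--- Consider the action\footnote{We use $c=1$ and the signature $(-+++)$. Space-time is connected and globally hyperbolic, fields are smooth, and variations have compact support. The constant $\kappa>0$ drops out of the field equations.}
\be
S=-\frac{\kappa}{2}\int d^4x\sqrt{-g}\,\frac{\L_m^2}{R},\label{action}
\ee
with
\be
\L_m=\L_0(g,\psi)+F,\qquad F\equiv\frac{\partial_\mu\A^\mu}{\sqrt{-g}}.\label{linear}
\ee
Here $\L_0$ is any local Lagrangian for ordinary matter fields $\psi$, with stress-energy tensor $T^0_{\mu\nu}$ and trace $T_0$. The vector density $\A^\mu$ is dual to a three-form and is varied freely. Since $\sqrt{-g}F$ is a total derivative, $\L_m$ and $\L_0$ would describe the same matter in an additive action.

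By a solution we mean a stationary point on which $R$ and $\L_m$ do not vanish, as the field equations of \cite{lmc} already require.\footnote{Configurations with $\L_m\equiv0$ make (\ref{action}) stationary for any metric with $R\neq0$. They are discarded here as in the original theory. Across zeros of $R$ the theory is usually continued by its scalar-tensor form (\ref{st}), with $h\neq0$. With that convention, the restriction $T_0\neq0$ in the equivalence below can be dropped.} Our main result is the following equivalence.

{\it The pairs $(g,\psi)$ that occur in solutions of (\ref{action})--(\ref{linear}) are exactly the solutions of}
\be
G_{\mu\nu}=\kappa_N T^0_{\mu\nu},\qquad
\frac{\delta}{\delta\psi}\int d^4x\sqrt{-g}\,\L_0=0,\label{gr}
\ee
{\it with $T_0\neq0$, where $\kappa_N$ is an arbitrary non-zero constant.}

To see this, define $h\equiv-\kappa\L_m/R$ as in \cite{lmc}. One has
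\be
\delta\left(-\frac{\kappa\L_m^2}{2R}\right)=\frac{h^2}{2\kappa}\delta R+h\,\delta\L_m,
\ee
together with $-\kappa\L_m^2/2R=h^2R/2\kappa+h\L_m$. The first variation of (\ref{action}) is therefore that of
\be
S_h=\int d^4x\sqrt{-g}\left[\frac{h^2R}{2\kappa}+h\L_m\right]\label{st}
\ee
at fixed $h(x)$, while the variation of $S_h$ with respect to $h$ gives back the definition of $h$.

Now, $\A^\mu$ enters (\ref{st}) only through $h\,\partial_\mu\A^\mu$. Its field equation is thus
\be
\partial_\mu h=0.\label{frozen}
\ee
At fixed $h$, this term contains neither the metric nor $\psi$. Since $h$ is constant, the other terms are $h$ times the Einstein-Hilbert action minimally coupled to $\L_0$, with $\kappa_N=\kappa/h$. This gives (\ref{gr}). Its trace is $R=-\kappa_NT_0$, so that $T_0\neq0$. On the other hand, the definition of $h$ reads $R=-\kappa_N\L_m$. Hence
\be
\L_m=T_0,\qquad\text{that is,}\qquad F=T_0-\L_0.\label{onshell}
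\ee

Conversely, take any solution of (\ref{gr}) with $T_0\neq0$. Write space-time as the product of a time line and a Cauchy surface, and set
\be
\A^t=\int_0^t dt'\sqrt{-g}\,(T_0-\L_0),\qquad \A^i=0.\label{potential}
\ee
Then (\ref{onshell}) holds, and $h=-\kappa T_0/R=\kappa/\kappa_N$ is a non-zero constant. The variations of (\ref{st}) with respect to $\A^\mu$, $g$ and $\psi$ all vanish, and so do those of (\ref{action}). This completes the proof. Any other choice of $\A^\mu$ differs from (\ref{potential}) by a divergence-free density, which does not appear in the action.

Let us stress what has been gained. No assumption was made on symmetry, field strength or equation of state. In the original theory $T_0-\L_0$ is the source of a fifth force, whereas here it is absorbed by $F$, which carries no stress-energy. For a fluid of energy density $\epsilon$ and pressure $P$, the choices $\L_0=-\epsilon$ and $\L_0=P$ now give the same physics, since any total derivative in $\L_0$ merely shifts $\A^\mu$. The scalar does not propagate, so that stars have no scalar charge and binaries emit no dipolar waves. The step (\ref{frozen}) is the multiplier mechanism of \cite{ht,kpsz,jsvy}. The difference is that the frozen quantity is not an independent field, but the ratio of matter to curvature.

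The Machian property of \cite{lmc} is retained. If $\L_0\equiv0$, equation (\ref{gr}) gives $R=0$ and there is no solution, so that $\A^\mu$ cannot stand in for matter. Moreover, vacuum energy can now play the role for which it was introduced. With a vacuum energy density $V_0>0$, dust of density $\rho$ and $\kappa_N>0$, one has
\be
R=\kappa_N(\rho+4V_0)>0.
\ee
Every $\Lambda$CDM space-time, homogeneous or not, is thus an exact solution on which the action is regular everywhere. So is the Kerr-de Sitter black hole.\\

{\it On the cosmological constant}.--- One may wish to keep the scalar, which is responsible for the specific predictions of the theory \cite{quantum}. Let us therefore replace (\ref{linear}) by
\be
\L_m=\L_0+U(F),
\ee
where $\L_0$ contains no derivatives of the metric. We take $h>0$ from now on. Equation (\ref{st}) still applies. Since $\delta F=\frac12Fg_{\mu\nu}\delta g^{\mu\nu}$ at fixed $\A^\mu$, the new term has the stress-energy tensor $-\rho_Ug_{\mu\nu}$, with
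\be
\rho_U\equiv FU'-U.
\ee
The equations for $\A^\mu$ and for the metric are
\bea
hU'(F)&=&q,\label{flux}\\
h^2G_{\mu\nu}&=&\kappa h\left(T^0_{\mu\nu}-\rho_Ug_{\mu\nu}\right)\nonumber\\
&&+\left(\nabla_\mu\nabla_\nu-g_{\mu\nu}\Box\right)h^2,\label{metric}
\eea
where $q$ is an integration constant. Taking the trace and using $hR=-\kappa\L_m$, one gets
\be
3\Box h^2=\kappa h\left(T_0-\L_0-\Sigma\right),\label{scalar}
\ee
with
\be
\Sigma(F)\equiv4FU'-3U=4\rho_U+U.
\ee

If $h$ is constant, so is $U'(F)$. Unless $U$ is affine on some interval, $F$ is then constant, and (\ref{scalar}) forces $T_0-\L_0$ to be constant too. This fails in a star with $\L_0=-\epsilon$, where $T_0-\L_0=3P$. The linear choice (\ref{linear}) is therefore the only one that freezes $h$ for all matter. For dust, much less is needed.

{\it Suppose that $\Sigma(F_*)=0$ and $\rho_\Lambda\equiv\rho_U(F_*)>0$. Then every dust solution of}
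\be
G_{\mu\nu}+\Lambda g_{\mu\nu}=\kappa_NT^0_{\mu\nu},\qquad\Lambda=\kappa_N\rho_\Lambda,\label{lcdm}
\ee
{\it with any $\kappa_N>0$, is a solution of (\ref{action}).}

Indeed, choose $\A^\mu$ such that $F=F_*$, by the same integration as in (\ref{potential}). Since $U(F_*)=-4\rho_\Lambda$, the trace of (\ref{lcdm}) gives
\be
R=\kappa_N(\rho+4\rho_\Lambda)=-\kappa_N\L_m>0.
\ee
Hence $h=\kappa/\kappa_N$ is constant and (\ref{flux}) holds. Equation (\ref{metric}) is (\ref{lcdm}), and the matter equations are the usual ones. The same argument applies to any matter with $\L_0=T_0$, wherever $R\neq0$.

To describe the other solutions, note that where $U''\neq0$ one can solve (\ref{flux}) for $F$ in terms of $y\equiv q/h$, and that $d\rho_U/dy=F$. At fixed $q$, the remaining equations follow from (\ref{st}) with $h\L_m$ replaced by $h\L_0-h\rho_U$. In particular, the $h$ equation of that action is $hR/\kappa+\L_0-\rho_U+yF=0$, which is the definition of $h$. With $\tilde g_{\mu\nu}=h^2g_{\mu\nu}$ and $\varphi=\sqrt{6/\kappa}\,\ln h$, the action for dust particles of masses $m_a$ becomes
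\bea
\tilde S&=&\int d^4x\sqrt{-\tilde g}\left[\frac{\tilde R}{2\kappa}-\frac12(\tilde\partial\varphi)^2-V\right]\nonumber\\
&&-\sum_am_a\int d\tilde\tau_a,\label{einstein}
\eea
where
\be
V=\frac{\rho_U}{h^3},\qquad\frac{dV}{d\ln h}=-\frac{\Sigma}{h^3}.\label{V}
\ee
Dust is minimally coupled to $\tilde g$, as it is without the three-form \cite{mwc}. Two choices of $U$ deserve attention.

The first one has $\Sigma\equiv0$, which for positive $\rho_U$ means
\be
U=-|F|^{3/4}.\label{threequarters}
\ee
No coefficient is needed, as it can be absorbed in $\A^\mu$. This Lagrangian equals the trace of its stress-energy tensor identically, and so belongs to the homogeneous class identified in \cite{chauvineau}. Equation (\ref{flux}) gives
\be
\rho_U=\lambda h^3,\qquad\lambda=\frac{27}{256|q|^3},
\ee
so that $V=\lambda$ is constant. Hence (\ref{einstein}) is General Relativity with a cosmological constant, dust and a free massless scalar. Equation (\ref{scalar}) is exactly the pressuron equation of \cite{lmc}, and both $\kappa_N$ and $\Lambda$ are arbitrary positive integration constants. The theory thus accommodates $\Lambda$CDM without any new parameter. Besides, $\L_m=-\epsilon-4\lambda h^3$ is strictly negative for any fluid with $\L_0=-\epsilon\le0$, even where $h$ varies. However, a vacuum energy in $\L_0$ would still source the scalar.

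The second choice deals with that vacuum energy. It is the ordinary quadratic Lagrangian of a three-form, with its linear term,
\be
U=\frac12F^2+\theta F-V_0,\qquad\theta>0,\label{quadratic}
\ee
where the vacuum energy $V_0>0$ has been moved from $\L_0$ to $U$. One finds $y=F+\theta$ and
\be
\rho_U=V_0+\frac12F^2,\qquad\Sigma=\frac52F^2+\theta F+3V_0.
\ee
Provided that $\theta^2>30V_0$, $\Sigma$ has two simple roots,
\be
F_\pm=\frac{-\theta\pm\Delta}{5},\qquad\Delta\equiv\sqrt{\theta^2-30V_0}.
\ee
Both give (\ref{lcdm}), and both have $y_\pm=F_\pm+\theta>0$, so that $q>0$ and $h_\pm=q/y_\pm$. The potential
\be
V=\frac{1}{h^3}\left[V_0+\frac12\left(\frac qh-\theta\right)^2\right]
\ee
has the three-term structure known from flux compactifications \cite{silverstein}. Since $\Sigma'(F_\pm)=\pm\Delta$ and $dF/d\ln h=-y$, equation (\ref{V}) gives
\be
\left.\frac{d^2V}{d(\ln h)^2}\right|_{h_\pm}=\pm\frac{y_\pm\Delta}{h_\pm^3}.
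\ee
Therefore $h_+$ is a non-degenerate local minimum with $V>0$. Linearizing (\ref{scalar}) about it, with $\kappa_N=\kappa/h_+$, one obtains
\be
(\Box-m^2)\frac{\delta h}{h_+}=\frac{\kappa_N}{6}(T_0-\L_0),\quad
m^2=\frac{\kappa_Ny_+\Delta}{6}.\label{mass}
\ee
For $\theta^2\gg V_0$, one has $\rho_\Lambda\simeq V_0$ and $m^2\simeq\kappa_N\theta^2/6$. No tuning between $\theta$ and $V_0$ is required.

Around a Friedmann solution of (\ref{lcdm}), the scalar in (\ref{einstein}) perturbs the stress-energy tensor only at second order. The linear perturbations of $\tilde g$ and of the dust are thus those of $\Lambda$CDM. A scalar mode of comoving wave number $k$ has the energy $E=\frac12[\delta\dot h^2+(k^2/a^2+m^2)\delta h^2]$, where $a$ is the scale factor. With $H=\dot a/a>0$, equation (\ref{mass}) gives
\be
\dot E=-3H\delta\dot h^2-H\frac{k^2}{a^2}\delta h^2\le0.
\ee

The de Sitter end state is also non-linearly stable. Ringstr\"om \cite{ringstrom} proved the following for Einstein's equations coupled to a canonical scalar whose smooth potential has a positive non-degenerate local minimum. Data on the three-torus that are close enough, in a sufficiently high Sobolev norm, to those of expanding flat de Sitter space have a future causally geodesically complete development. In it, the scalar stays near the minimum and converges to it. These hypotheses hold for (\ref{einstein}) without dust, at fixed $q$. Since $\L_m=U(q/h-\theta)$ stays near $-4\rho_\Lambda$, the perturbed solutions never leave the domain of (\ref{action}).

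Finally, the effect of pressure can be bounded without linearizing. Consider a static solution of (\ref{flux})--(\ref{scalar}) with $\L_0=-\epsilon$ and $0\le P\le P_{\max}$. Assume that $F>F_-$, which means that the scalar stays on the near side of the barrier of $V$. Assume also that $h$ attains its extrema in the static region or on a regular bifurcation surface bounding it.\footnote{This covers a star inside a cosmological horizon. At an interior extremum of a static function, $\Box$ reduces to the spatial Laplacian. On a bifurcation surface, boost invariance makes the normal gradient vanish and the normal Hessian proportional to the metric. At an extremum, $\Box$ is then the tangential Laplacian plus twice the second derivative along a spacelike normal, so that it has the same sign as in the interior case.} Where $h$ is largest, $F$ is smallest and $\Box h^2\le0$. Equation (\ref{scalar}) gives $\Sigma\ge3P\ge0$ there, whence $F\ge F_+$ everywhere. Where $h$ is smallest, one has $\Sigma\le3P_{\max}$ instead. Since $\Sigma\ge\Delta(F-F_+)$ by convexity, and $h_+/h-1=(F-F_+)/y_+$, it follows that
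\be
0\le\frac{h_+}{h}-1\le\frac{3P_{\max}}{y_+\Delta}=\frac{\kappa_NP_{\max}}{2m^2}.
\ee
The variation of $h$ is therefore small whenever $P_{\max}\ll y_+\Delta$, however compact the star.\\

{\it On other functions of $R$ and $\L_m$}.--- One may ask whether the three-form could be avoided by changing the Lagrangian to some other $f(R,\L_m)$. Let $f$ be smooth, with $f_\L\equiv\partial f/\partial\L_m\neq0$. The metric field equation reads \cite{harko}
\bea
&&f_RG_{\mu\nu}+\left(g_{\mu\nu}\Box-\nabla_\mu\nabla_\nu\right)f_R\nonumber\\
&&\quad-\frac12g_{\mu\nu}\left(f-Rf_R-\L_mf_\L\right)=\frac12f_\L T_{\mu\nu}.\label{feq}
\eea
Suppose that it admits all the Friedmann solutions of (\ref{lcdm}), for given $\kappa_N>0$ and $\Lambda$, for a fluid with $P=w\epsilon$, $w\ge0$ and $\L_m=-\epsilon$. These solutions cover the half-line
\be
R=4\Lambda+\kappa_N(1-3w)\epsilon,\quad\L_m=-\epsilon,\quad\epsilon>0.\label{line}
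\ee
Using $\dot\epsilon=-3H(1+w)\epsilon$, the time-time component of (\ref{feq}) becomes
\be
9H^2(1+w)\epsilon\frac{df_R}{d\epsilon}=f_R(\kappa_N\epsilon+\Lambda)+\frac12(f-Rf_R),
\ee
where the derivative is taken along (\ref{line}). At given $\epsilon$, the spatial curvature allows $H$ to take any value, so that both sides vanish. Hence $f_R$ equals a constant $\phi$ on the half-line. The trace-free part of (\ref{feq}) then fixes $f_\L$, and one has there
\be
f=\phi\,(R+2\kappa_N\L_m-2\Lambda),\qquad f_\L=2\kappa_N\phi,\label{jet}
\ee
with $\phi\neq0$. This has two consequences.

First, let $w$ range over an open interval, at fixed $\kappa_N$ and $\Lambda$. The half-lines fill a wedge, in which $\phi=\phi(w)$ and $\partial w/\partial R=1/(3\kappa_N\L_m)\neq0$. Differentiating (\ref{jet}) with respect to $R$ and using $f_R=\phi$ gives
\be
\phi'(w)\,(R+2\kappa_N\L_m-2\Lambda)=0.
\ee
The second factor vanishes at most once on each half-line, so that $\phi$ is constant. {\it On this wedge, only the additive Lagrangian of General Relativity reproduces the solutions with pressure.}

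Second, take dust, and let $\kappa_N$ range over an interval, as it must if Newton's constant is to be an integration constant. Allow $\Lambda$ to be any differentiable function of $\kappa_N$. Equation (\ref{jet}) reads
\be
f(4\Lambda+\kappa_N\rho,-\rho)=\phi\,(2\Lambda-\kappa_N\rho).
\ee
Its derivative with respect to $\kappa_N$ is
\be
\phi\,(4\Lambda'+\rho)=\phi'(2\Lambda-\kappa_N\rho)+\phi\,(2\Lambda'-\rho).
\ee
This holds for all $\rho>0$, so that $\kappa_N\phi'=-2\phi$ and $\phi\Lambda'=\phi'\Lambda$. Hence $\phi\propto\kappa_N^{-2}$ and $\Lambda=b/\kappa_N^2$, with $b$ a constant. For $b=0$ one gets $f\propto\L_m^2/R$, which is the uniqueness result of \cite{mwc}. For $b>0$, the half-lines of two different values $\kappa_1$ and $\kappa_2$ cross at
\be
\rho=\frac{4b\,(\kappa_1+\kappa_2)}{\kappa_1^2\kappa_2^2}.
\ee
There, $f_\L/f_R$ would have to equal both $2\kappa_1$ and $2\kappa_2$. {\it No smooth $f(R,\L_m)$ with $f_\L\neq0$ and dust as its only matter admits all these solutions with $\Lambda>0$ for an interval of Newton's constants.} For neighboring $\kappa_1$ and $\kappa_2$, the obstruction lies at $\rho=8\Lambda/\kappa_N$, a density through which our universe has passed.

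The situation changes once $\L_m$ has the form (\ref{linear}). The equation of $\A^\mu$ then sets $f_\L$ equal to a constant $C$. If $f_{\L\L}\neq0$, this locally determines $\L_m$ as a function of $R$. Define $f_C(R)\equiv f-C\L_m$ along that curve, so that $f_C'=f_R$. Equation (\ref{feq}) becomes that of the minimally coupled Lagrangian $f_C(R)+C\L_0$, with
\be
f_C''=f_{RR}-\frac{f_{R\L}^2}{f_{\L\L}}.
\ee
This is General Relativity, possibly with a cosmological constant, precisely when $f_R\neq0$ and the Hessian determinant of $f$ vanishes along the curve. The determinant vanishes for every function that is homogeneous of degree one. The exact decoupling thus extends to the family $R|\L_m/R|^p$ of \cite{chauvineau}, with $p\neq0,1$.\\

{\it Conclusion}.--- In this communication, we showed that the agreement between $\L_m^2/R$ and General Relativity need not be limited to dust, nor to matter that happens to satisfy $\L_m=T$. A total derivative in $\L_m$ makes it exact for all matter. The action remains a single term with no new constant, and it still has no solution without matter. In this version the question of the correct on-shell Lagrangian disappears, and so does every local classical deviation from General Relativity.

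If the scalar is kept, the same field provides an answer to the problem of cosmic acceleration. With (\ref{threequarters}), $\Lambda$CDM is an exact solution and the pressuron equation is unchanged. With (\ref{quadratic}), the scalar is massive and a positive vacuum energy leads to a stable de Sitter state.

Our analysis is classical, and it does not explain the observed value of $\Lambda$. The minimum of $V$ is only a local one, so that its lifetime against tunneling remains to be studied, as does the quantization of the three-form in the path integral of \cite{quantum}.

\end{document}
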